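\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\orb}{\mathcal{O}_T}
\DeclareMathOperator{\rank}{rank}

\title[Centralizers of Interval Exchanges of Large Rank]{A Short Proof That Interval Exchanges of Large Rank Commute Only with Their Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernazzani proved that an exchange of $m$ intervals which satisfies Keane's infinite distinct orbit condition and has rank greater than $1+\lfloor m/2\rfloor$ commutes with no interval exchanges other than its powers. His proof combines three theorems, on finite index, on roots and on torsion. We replace them by an elementary observation about discontinuities and one dimension count for step functions. The new proof is self-contained, and it needs only minimality in place of Keane's condition.

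We also give a short proof of his companion result on exchanges of three intervals.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Cut $[0,1)$ into finitely many half-open intervals and lay the pieces down again in a new order. The resulting bijection is called an interval exchange transformation (IET). We use the following notation.

\begin{defi}\label{defi:iet}
Let $\pi$ be a permutation of $\{1,\dots,m\}$, and let $\lambda_1,\dots,\lambda_m$ be positive numbers with sum $1$. Put $\beta_0=0$ and $\beta_j=\lambda_1+\dots+\lambda_j$. The \textit{$m$-IET} defined by these data is the bijection of $[0,1)$ which translates each $[\beta_{j-1},\beta_j)$ so that its left endpoint lands on $\sum_{\pi(i)<\pi(j)}\lambda_i$.
\end{defi}

We write $\mathbb{G}$ for the group of all IETs, $C(T)$ for the centralizer of $T$ in $\mathbb{G}$, and $\orb(x)=\{T^nx:n\in\mathbb{Z}\}$ for the orbit of $x$. An IET is \textit{minimal} if all of its orbits are dense, and \textit{of rotation type} if it has the form $x\mapsto x+\alpha \pmod 1$. The centralizer always contains the cyclic group $\langle T\rangle$. Novak \cite[Proposition~5.3]{Novak} showed that the index is typically finite, and Bernazzani showed that it is typically one.

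\begin{thm}\label{thm:independent}
(Bernazzani \cite[Theorem~1.2]{Centralizers}) If a minimal IET $T$ exchanges intervals with rationally independent lengths and is not of rotation type, then $C(T)=\langle T\rangle$.
\end{thm}

This is a special case of the main theorem of \cite{Centralizers}, which we recall in the next section as Theorem \ref{thm:bernazzani}. The purpose of this paper is to give a short proof of that theorem. Its statement involves the following condition.

\begin{defi}\label{defi:idoc}
An $m$-IET $T$ satisfies the \textit{infinite distinct orbit condition} (IDOC) if the points $T^n\beta_i$, for $n\in\mathbb{Z}$ and $1\leq i\leq m-1$, are all different.
\end{defi}

\noindent Keane's classical theorem \cite{Keane} says that an $m$-IET with $m\geq 2$ which satisfies the IDOC is minimal. Minimality turns out to be the only consequence of the IDOC that the main theorem needs. For three intervals, on the other hand, the IDOC is an exact criterion, and our method gives a quick proof of this as well.

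\begin{thm}\label{thm:three}
(Bernazzani \cite[Theorem~1.4]{Centralizers}) For a minimal $3$-IET $T$ not of rotation type, the equality $C(T)=\langle T\rangle$ is equivalent to the IDOC.
\end{thm}

\section{Rank and Centralizers}

In this section we state the main theorem, compare our approach with earlier work, and deduce the theorem from two results which are proved in Sections \ref{sec:break} and \ref{sec:estimate}.

A permutation $\pi$ is \textit{separating} if $\pi(i+1)\neq\pi(i)+1$ for all $i<m$. An $m$-IET defined by such a permutation has exactly $m-1$ discontinuities, namely $\beta_1,\dots,\beta_{m-1}$. The next notion goes back to Boshernitzan \cite{Boshernitzan}.

\begin{defi}\label{defi:rank}
The discontinuities of an IET $T$ divide $[0,1)$ into intervals. The \textit{rank} of $T$, written $\rank(T)$, is the dimension of the $\mathbb{Q}$-span of their lengths.
\end{defi}

\begin{thm}\label{thm:bernazzani}
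(Bernazzani \cite[Theorem~2.9]{Centralizers}) If an $m$-IET $T$ with a separating permutation satisfies the IDOC and has $\rank(T)>1+\lfloor m/2\rfloor$, then $C(T)=\langle T\rangle$.
\end{thm}

\noindent We will prove it in the following more general form.

\begin{thm}\label{thm:main}
Let $T$ be a minimal IET with exactly $m-1$ discontinuities. If $\rank(T)>1+\lfloor m/2\rfloor$, then $C(T)=\langle T\rangle$.
\end{thm}

Since $\rank(T)\leq m$, the rank hypothesis forces $m\geq 3$, so Theorem \ref{thm:bernazzani} follows from Theorem \ref{thm:main} and Keane's theorem. Theorem \ref{thm:independent} is the case $\rank(T)=m\geq 3$. Theorem \ref{thm:main} also contains the main result of Bernazzani's earlier paper \cite[Theorem~2.4]{Roots}, which says that under the same hypotheses $T$ is not a proper power in $\mathbb{G}$. The examples of proper powers in \cite[Section~2]{Roots} show that the threshold in Theorem \ref{thm:main} cannot be lowered for any $m\geq 2$.

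The only previous proof of Theorem \ref{thm:bernazzani} known to us is the original one. It obtains the finiteness of $C(T)/\langle T\rangle$ from Novak's theory of discontinuity growth. It excludes roots of $T$ by the theorem of \cite{Roots}, whose proof uses first return maps. It excludes torsion in $C(T)$ by constructing another first return map, on a symmetric union of intervals. A group-theoretic lemma then joins the three statements. We use none of these results, and we do not treat roots and torsion separately. Instead we count the orbits of the following points.

\begin{defi}\label{defi:break}
The \textit{break points} of an IET $T$ are its discontinuities together with $0$. They form a finite set $B(T)$. A break point $x$ is \textit{solitary} if $\orb(x)\cap B(T)=\{x\}$.
\end{defi}

\begin{prop}\label{prop:orbits}
Let $T$ be a minimal IET, let $S\in C(T)$, and let $x\in[0,1)$.
\begin{enumerate}
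\item If $\orb(Sx)=\orb(x)$, then $S\in\langle T\rangle$.
\item If $x$ is a solitary break point of $T$, then $\orb(Sx)$ meets $B(T)$.
\item If $x$ is a break point of $S$, then $\orb(x)$ or $\orb(Sx)$ meets $B(T)$.
\end{enumerate}
\end{prop}

\begin{thm}\label{thm:estimate}
Let $T$ be a minimal IET, and let $G$ be an abelian subgroup of $\mathbb{G}$ containing $\langle T\rangle$ with finite index. If $B(T)$ meets exactly $k$ orbits of $G$, then $\rank(T)\leq k+1$.
\end{thm}

Both statements have precedents. Part (1) of the proposition is essentially \cite[Lemma~4.4]{Centralizers}, and part (2) is an elementary form of Novak's observation that $C(T)$ permutes the orbits of certain discontinuities (see \cite[Lemma~4.2]{Centralizers}). The idea of bounding the rank by a number of orbits, and of showing that this number is at most $m/2$, is Bernazzani's. It appears for roots in \cite[Sections~4 and~5]{Roots} and for torsion in \cite[Section~5]{Centralizers}. Our proof of Theorem \ref{thm:estimate} is an equivariant version of a familiar calculation with step functions modulo coboundaries. Putnam \cite{Putnam} studied this quotient for IETs, and a similar dimension count underlies Andrieu and Cassaigne's proof of Tijdeman's theorem on letter frequencies \cite[Chapter~3]{Andrieu}.

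\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $S\in C(T)$ is not a power of $T$. We will find a group $G$ as in Theorem \ref{thm:estimate} such that every $G$-orbit which meets $B(T)$ does so in at least two points. Since $|B(T)|=m$, this gives $k\leq\lfloor m/2\rfloor$. Hence $\rank(T)\leq 1+\lfloor m/2\rfloor$, a contradiction.

If $T$ has no solitary break point, then $G=\langle T\rangle$ will do. Otherwise take $G=\langle S,T\rangle$, and let $x$ be any solitary break point. By Proposition \ref{prop:orbits}(2), all of the orbits $\orb(S^jx)$, $j\geq 0$, meet the finite set $B(T)$. Thus $\orb(S^ix)=\orb(S^jx)$ for some $i<j$. By part (1), $S^{j-i}\in\langle T\rangle$, so $\langle T\rangle$ has finite index in $G$.

Part (1) also gives $\orb(Sx)\neq\orb(x)$. A break point in $\orb(Sx)$ is therefore a second point of $B(T)$ in the $G$-orbit of $x$. A break point which is not solitary already has a second one in its $T$-orbit. So $G$ has the required property.
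\end{proof}

\section{Break Points}\label{sec:break}

In this section we prove Proposition \ref{prop:orbits}. Call an IET $f$ \textit{regular} at $x\in[0,1)$ if $x\notin B(f)$. Equivalently, $f$ is a translation on some interval $(x-\varepsilon,x+\varepsilon)\subseteq[0,1)$. Two rules follow at once. If $f$ is regular at $x$, then $f^{-1}$ is regular at $fx$. If in addition $g$ is regular at $fx$, then $gf$ is regular at $x$.

\begin{lem}\label{lem:regular}
Let $T$ be minimal and let $S\in C(T)$. Suppose that $T$ is regular at every point of $\orb(Sx)$ and at every point of $\orb(x)\setminus\{x\}$. Then $S$ and $T$ are both regular at $x$.
\end{lem}

\begin{proof}
The points $T^jx$ are distinct and $B(S)$ is finite, so there is an $n\geq 1$ such that $S$ is regular at $T^{-n}x$ and at $T^{n+1}x$. By hypothesis and the two rules, $T^{-n}$ is regular at $x$, $T^n$ is regular at $Tx$, and all powers of $T$ are regular on $\orb(Sx)$. It follows that
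$$S=T^nST^{-n}\ \text{ is regular at }x,\qquad S=T^{-n}ST^n\ \text{ is regular at }Tx.$$
The second statement makes $S^{-1}$ regular at $STx=TSx$. Together with the first, it shows that $T=S^{-1}TS$ is regular at $x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:orbits}]
If $Sx=T^nx$, then the IET $T^{-n}S$ fixes $x$, so it fixes every point of some interval $[x,x+\varepsilon)$. Its set of fixed points is $T$-invariant, and every $T$-orbit enters this interval. Hence $S=T^n$, which proves (1).

If the conclusion of (2) or of (3) failed, then Lemma \ref{lem:regular} would apply, and $x$ would be a break point of neither $T$ nor $S$.
\end{proof}

\section{Proof of Theorem \ref{thm:estimate}}\label{sec:estimate}

The abelian group $G$ has an infinite cyclic subgroup of finite index. By the structure theorem for finitely generated abelian groups, $G=\langle R\rangle\times H$ for some $R\in G$ and some finite subgroup $H$. Let $x_1,\dots,x_k$ represent the $G$-orbits which meet $B(T)$. By Proposition \ref{prop:orbits}(3), these orbits contain the break points of every element of $G$. So if $N$ is large enough, the finite set
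$$E=\{R^jhx_i : |j|\leq N,\ h\in H,\ 1\leq i\leq k\}$$
contains the break points of $T$, of $R$, and of every $h\in H$. Put $E'=E\cup R^{-1}E$. Both sets are $H$-invariant, and $E'\setminus E$ consists of at most $k$ orbits of $H$, since it involves only the exponent $j=-N-1$.

The set $E$ contains $0$, so it divides $[0,1)$ into half-open intervals $I_x$, indexed by their left endpoints $x\in E$. Each $h\in H$ translates $I_x$ onto an interval which meets $E$ only in its left endpoint $hx$. Thus $hI_x\subseteq I_{hx}$, and the same inclusion for $h^{-1}$ gives $hI_x=I_{hx}$.

Let $V$ be the $\mathbb{Q}$-vector space of $H$-invariant functions $[0,1)\to\mathbb{Q}$ which are constant on each $I_x$. By the previous paragraph, $\dim V$ is the number of $H$-orbits in $E$. Define $V'$ in the same way using $E'$. The same reasoning applies to it, so
$$V\subseteq V'\qquad\text{and}\qquad\dim V'\leq\dim V+k.$$

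If $v\in V$, then $v\circ R$ can jump only at points of $B(R)\cup R^{-1}E\subseteq E'$, and it is $H$-invariant because $R$ commutes with $H$. We therefore have $\mathbb{Q}$-linear maps
$$V\xrightarrow{\ \delta\ }V'\xrightarrow{\ \mu\ }\mathbb{R},\qquad \delta(v)=v\circ R-v,\qquad \mu(w)=\int_0^1w(t)\,dt.$$
Since $R$ preserves Lebesgue measure, $\mu\circ\delta=0$. A function in $\ker\delta$ is invariant under $R$ and $H$, hence under $T$. It is then constant, because every $T$-orbit enters $I_0$. Thus $\dim\delta(V)=\dim V-1$, and
$$\dim\mu(V')\leq\dim V'-\dim\delta(V)\leq k+1.$$

Finally, for each $x\in E$, the characteristic function of $\bigcup_{h\in H}hI_x$ lies in $V'$, and its integral is a positive integer multiple of the length of $I_x$. So $\mu(V')$ contains the length of every $I_x$. As $B(T)\subseteq E$, each of the lengths in Definition \ref{defi:rank} is a sum of these lengths. Hence $\rank(T)\leq\dim\mu(V')\leq k+1$. \qed

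\vspace{5pt}
This completes the proof of Theorem \ref{thm:main}, and with it the proofs of Theorems \ref{thm:independent} and \ref{thm:bernazzani}.

\section{Proof of Theorem \ref{thm:three}}

The proof of Theorem \ref{thm:three} in \cite{Centralizers} relies on topological weak mixing and on the classification of towers over rotations in \cite{Roots}. Here we argue directly. Let $T$ be a minimal $3$-IET which is not of rotation type. It must reverse the order of its three intervals, since every other permutation either fixes an end interval or gives a rotation. Thus $B(T)=\{0,\beta_1,\beta_2\}$ and
$$T(0)=\lambda_2+\lambda_3,\qquad T\beta_1=\lambda_3,\qquad T\beta_2=0.$$

Suppose first that $T$ satisfies the IDOC. As in \cite{Novak}, we compare an IET $f$ with its left-continuous version $f_-(x)=\lim_{y\uparrow x}f(y)$, which maps $(0,1]$ to itself. We have $(fg)_-=f_-g_-$, and $f_-=f$ wherever $f$ is regular. In our case $T_-\beta_1=1$, $T_-(1)=T\beta_1$ and $T_-\beta_2=T^2\beta_2$. By the IDOC, $T$ is regular at $T^j\beta_1$ for $j\neq 0$ and at $T^j\beta_2$ for $j\neq 0,1$. Therefore
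\begin{equation}\label{eq:left}
T_-^n\beta_1=T^{n-1}\beta_1\quad\text{and}\quad T_-^n\beta_2=T^{n+1}\beta_2\qquad\text{for }n\geq 2.
\end{equation}

Assume that $S\in C(T)$ is not a power of $T$. The break point $\beta_1$ is solitary, so parts (1) and (2) of Proposition \ref{prop:orbits} give $S\beta_1\in\orb(\beta_2)$. After multiplying $S$ by a power of $T$, we have $S\beta_1=\beta_2$. Choose $n\geq 2$ such that $S$ is regular at $T^{-n}\beta_1$ and at $T^{n-1}\beta_1$. Then $S=T^nST^{-n}$ is also regular at $\beta_1$, and \eqref{eq:left} gives
$$T^{n-1}\beta_2=S_-T^{n-1}\beta_1=S_-T_-^n\beta_1=T_-^nS_-\beta_1=T_-^n\beta_2=T^{n+1}\beta_2.$$
This is impossible, since $\orb(\beta_2)$ is infinite. Hence $C(T)=\langle T\rangle$.

Now suppose that the IDOC fails. All orbits are infinite, so $\beta_1\in\orb(\beta_2)=\orb(0)$. We use the classical description of $T$ as an induced map. Let $\rho$ be the rotation by $\lambda_2+\lambda_3$ of the circle $\mathbb{R}/(1+\lambda_2)\mathbb{Z}$. Then $T$ is the first return map of $\rho$ to the arc $A=[0,1)$: the middle interval returns after two steps, and the others after one. In particular, $\rho$ has infinite order. Since $\rho(\beta_1)=1$, we have $\rho^n(0)=1$ for some integer $n\neq 0$.

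For all small $\varepsilon>0$, the arcs $\rho^j[0,\varepsilon)$, with $j$ between $0$ and $n$ inclusive, are pairwise disjoint, and each lies either inside $A$ or outside it. Call them \textit{floors}, and order them by increasing $j$. The arc $A+\varepsilon$ is obtained from $A$ by removing the floor $j=0$ and adding the floor $j=n$, so the two arcs contain equally many floors. Let $U:A\to A+\varepsilon$ translate the $i^{\text{th}}$ floor in $A$ onto the $i^{\text{th}}$ floor in $A+\varepsilon$, for each $i$, and fix all other points.

Each passage of a $\rho$-orbit through the floors runs through all of them in order. So $U$ carries the visits of each $\rho$-orbit to $A$ bijectively onto its visits to $A+\varepsilon$, preserving their order in time. It therefore conjugates the first return map on $A$ to the one on $A+\varepsilon$. Rotation by $\varepsilon$ does the same, so the IET $S_\varepsilon(x)=U(x)-\varepsilon$ commutes with $T$. Since $S_\varepsilon(0)+\varepsilon$ is always one of the finitely many points $\rho^j(0)$ above, there are uncountably many different maps $S_\varepsilon$. Hence $C(T)\neq\langle T\rangle$. \qed

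\begin{thebibliography}{9}

\bibitem{Andrieu}
M. Andrieu, \textit{Infinite words with very low factor complexity: an introduction to combinatorics on words}, arXiv:2603.07816.

\bibitem{Roots}
D. Bernazzani, \textit{Most interval exchanges have no roots}, J. Mod. Dyn. \textbf{11} (2017), 249--262; arXiv:1602.02613.

\bibitem{Centralizers}
D. Bernazzani, \textit{Centralizers in the group of interval exchange transformations}, arXiv:1608.07258.

\bibitem{Boshernitzan}
M. Boshernitzan, \textit{Rank two interval exchange transformations}, Ergodic Theory Dynam. Systems \textbf{8} (1988), 379--394.

\bibitem{Keane}
M. Keane, \textit{Interval exchange transformations}, Math. Z. \textbf{141} (1975), 25--31.

\bibitem{Novak}
C. F. Novak, \textit{Discontinuity-growth of interval-exchange maps}, J. Mod. Dyn. \textbf{3} (2009), 379--405; arXiv:0811.1014.

\bibitem{Putnam}
I. F. Putnam, \textit{The $C^*$-algebras associated with minimal homeomorphisms of the Cantor set}, Pacific J. Math. \textbf{136} (1989), 329--353.

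\end{thebibliography}

\end{document}
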